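\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Bound Motions with Arbitrarily Many Frequencies]{Bound Motions with Arbitrarily Many Frequencies in the Two-Body Problem of Wheeler--Feynman Electrodynamics}
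\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two opposite point charges, of arbitrary masses, in Wheeler--Feynman electrodynamics. We show that the circular orbits, at every speed below that of light, have smooth finite dimensional center manifolds and are accumulated by quasi-periodic bound motions. The dimension of the manifold and the number of independent frequencies are comparable to the Lorentz factor. Hence the two-body problem has invariant tori of arbitrarily large dimension, and no finite collection of continuous data determines its bound motions.

The equations are neutral, with advanced and retarded state-dependent arguments, and are not assumed close to an ODE. The proof combines a $C^k$ center manifold theorem for such equations, a global study of the characteristic roots along the family of circular orbits, and reversible KAM theory.
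\end{abstract}
\maketitle

\section{Introduction}

This paper addresses the question of how many degrees of freedom two point charges have when they interact through half-advanced, half-retarded Li\'enard--Wiechert fields, as proposed in \cite{WF}. We prove that the number is finite near each circular orbit, but that there is no finite bound for the problem as a whole.

More precisely, a circular orbit with Lorentz factor $\ga$ has $n\asymp\ga$ planar modes of oscillation. Outside a countable set of orbits, all these modes can be excited together in the nonlinear equations. This gives exact solutions, defined for all time, which fill an $n$-dimensional torus. It follows that positions, velocities and any finite number of higher derivatives at one instant fail to determine a bound motion.

We do not use $1/c$ as a small parameter. Its role is taken by an inequality, \eqref{kappa} below, which says that the delayed accelerations act as a strict contraction on every circular orbit. The contraction rate tends to $1$ as the speed tends to that of light, and this is where the new modes come from.

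\subsection{Background on the Electrodynamic Two-Body Problem}
The force on each charge depends on the position, velocity and acceleration of the other at two times, one past and one future, both defined implicitly by the trajectories. Such an equation has no evident initial value problem. Newtonian data, asymptotic data and whole pieces of trajectories have all been proposed to label its solutions; see \cite{DDV} and \cite[Section 9]{YGL}.

Circular solutions were found by Sch\"onberg \cite{Scho} and Schild \cite{Sch}. For like charges on a line, Driver \cite{Dri} proved existence and uniqueness at large separation, and Bauer \cite{Bau} proved existence with asymptotic data. For extended charges, \cite{BDD} gives solutions on finite time intervals.

\subsection{Related Results in the Literature}
Our starting point is the paper of Yang, Gimeno and de la Llave \cite{YGL}. It proves persistence of nondegenerate periodic orbits under functional perturbations of an ODE, including periodically forced charges for small $1/c$. It leaves open the higher regularity of center manifolds, the case of conserved energy, and the removal of the perturbative setting. We have to face all three.

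The closest work on the phenomenon itself is numerical. Andersen and von Baeyer \cite{AvB} computed the linear spectrum of the circular orbits for equal masses and found new real frequencies near $v=0.95c$. Nikitin and De Luca \cite{NDL} observed the corresponding bifurcation in the nonlinear equations. A bifurcation in the collinear problem was observed in \cite{KNU}, and the second variation at circular orbits of large radius is studied in \cite{DL}. For a simplified model, \cite{DDV} proves that Newtonian data do not determine solutions on their intervals of existence. We know of no earlier proof that the full equations have bound motions beyond the Newtonian count.

For retarded equations with state-dependent delay, $C^1$ center manifolds are constructed in \cite{HKWW}; see \cite{Sie} for the problem of higher smoothness. Mixed type and nonlocal equations without state dependence are treated in \cite{HVL,FS}. From \cite{FS} we take the idea of working with whole trajectories. From \cite{Lan,YGL} we take the combination of propagated bounds with a $C^0$ contraction. The use of one physical parameter to avoid resonances follows \cite{Rus,BBM}.

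\subsection{Organization of the Paper}
Section~\ref{sec:form} formulates the problem, Section~\ref{sec:para} describes the objects we seek, and Section~\ref{sec:main} states the results. The center manifold theorem is proved in Section~\ref{sec:cm}, and its assumptions are verified for two charges in Section~\ref{sec:verify}. Section~\ref{sec:roots}, on the characteristic roots, is the heart of the paper. Section~\ref{sec:tori} constructs the tori. The two appendices contain the tools from complex analysis and KAM theory.

\section{Formulation of the Problem}\label{sec:form}

Fix masses $m_1,m_2>0$ and charges with $e_1e_2=-e^2<0$. The speed of light is $1$. We write $j'=3-j$. The world lines $X_j=(t,x_j)$ are stationary for the Fokker action
\begin{equation}\label{action}
-\sum_j m_j\int\sqrt{X_j'\cdot X_j'}\,ds
+e^2\iint\delta(\sigma)\,X_1'(s_1)\cdot X_2'(s_2)\,ds_1ds_2,
\end{equation}
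where $\sigma=(X_1(s_1)-X_2(s_2))^2$ and the signature is $(+,-,-,-)$. That is,
\begin{equation}\label{WF}
m_j\frac{d}{dt}\frac{\dot x_j}{\sqrt{1-|\dot x_j|^2}}
=\frac{e_j}{2}\sum_\pm\big(\mathbf E^\pm_{j'}+\dot x_j\times \mathbf B^\pm_{j'}\big)(t,x_j(t)).
\end{equation}
The Li\'enard--Wiechert fields on the right involve $x_{j'},\dot x_{j'},\ddot x_{j'}$ at the times $t+\tau$ with
\begin{equation}\label{cone}
\tau=\pm|x_j(t)-x_{j'}(t+\tau)|.
\end{equation}
A \emph{bound motion} is a $C^2$ solution on $\R$ with bounded accelerations, with $\sup|\dot x_j|<1$, and with $|x_1-x_2|$ bounded above and away from zero. We work in a plane, identified with $\C$. Planar solutions are also solutions in $\R^3$.

\subsection{Circular Orbits}
Let $x_j=(-1)^{j+1}(v_j/\om)e^{i\om t}$, with $0<v_j<1$ and $\om>0$. The solutions of \eqref{cone} are $\pm\theta/\om$, where
\begin{equation}\label{theta}
\theta^2=v_1^2+v_2^2+2v_1v_2\cos\theta .
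\end{equation}
The angle $\theta$ increases with each $v_j$. It ranges over $(0,\theta_*)$, where $\theta_*=2\cos(\theta_*/2)\approx1.478<\pi/2$. Put
\[
\ga_j=(1-v_j^2)^{-1/2},\qquad \rho=\theta+v_1v_2\sin\theta,\qquad g=(1-v_1^2)(1-v_2^2).
\]
The action per unit angle is
\begin{equation}\label{ell}
\ell=-\frac1\om\sum_j\frac{m_j}{\ga_j}+e^2\,\frac{1+v_1v_2\cos\theta}{\rho}.
\end{equation}
The circles solve \eqref{WF} exactly when $\partial_{v_j}\ell=0$, which gives Schild's equations \cite{Sch}
\begin{equation}\label{schild}
m_j\ga_jv_j\rho^3=e^2\om W_j,\qquad
W_j=(v_j+v_{j'}\cos\theta)\,g+(v_j\theta+v_{j'}\sin\theta)\,\rho .
\end{equation}
By Lemma~\ref{lem:family}, there is exactly one such orbit for each $\theta\in(0,\theta_*)$. Its Lorentz factor $\ga(\theta)=\max(\ga_1,\ga_2)$ tends to $\infty$ as $\theta\to\theta_*$.

\subsection{Reduced Variables}
Write $x_1-x_2=re^{i\psi}$ and $\dot x_j=e^{i\psi}w_j$, and let $u=(r,w_1,w_2)\in\R^5$. Then
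\begin{equation}\label{recon}
\dot r=\re(w_1-w_2),\qquad \dot\psi=\im(w_1-w_2)/r,\qquad \dot x_j=e^{i\psi}w_j .
\end{equation}
Thus $u(\cdot)$ determines the motion up to a rotation and a translation. The circular orbits become equilibria $\bar u(\theta)$. After moving one of them to the origin, \eqref{WF} takes the form
\begin{equation}\label{nfde}
u'(t)+\sum_{l}K_l(u_t)\,u'\big(t+\tau_l(u_t)\big)=f(u_t).
\end{equation}
Here the sum is finite, $u_t(s)=u(t+s)$ for $s\in J=[-H,H]$, $f(0)=0$ and $|\tau_l(0)|<H$. We will also consider \eqref{nfde} in general, with $u(t)\in\R^d$.

\section{Parameterization Method}\label{sec:para}

We do not define an evolution for \eqref{nfde}. We look for a vector field $V$ on a finite dimensional space $E$, with flow $\Phi^t$, and a map $\Psi\colon E\to\R^d$, such that the functions
\begin{equation}\label{param}
u^\xi(t)=\Psi(\Phi^t\xi)
\end{equation}
are solutions. The map $\Psi$ need not be injective. What matters is that different $\xi$ give different functions $u^\xi$.

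In the same way, an \emph{invariant $n$-torus of class $C^k$} consists of a $C^k$ map $U\colon\T^n\to\R^d$, where $\T=\R/2\pi\Z$, and a Diophantine vector $\Omega\in\R^n$, with two properties. Each function $t\mapsto U(\varphi+\Omega t)$ is a solution, and different $\varphi\in\T^n$ give different solutions. These solutions are quasi-periodic with exactly $n$ independent frequencies.

\section{Main Results}\label{sec:main}

\subsection{Assumptions}
The functionals $f,K_l,\tau_l$ in \eqref{nfde} are defined near $0$ in $C^1(J,\R^d)$. Each of them has the form $p(u)=p(0)+p^{1}u+p^{2}(u)$, with $p^1$ linear and bounded on $C^0(J,\R^d)$. We assume the following.
\begin{enumerate}
\item[(H1)] For some norm on $\R^d$ and some $\kappa<1$, $\big|\sum_lK_l(0)y_l\big|\le\kappa\max_l|y_l|$ for all $y_l\in\R^d$.
\item[(H2)] Let $k\ge1$, and let $\xi$ range over a closed finite dimensional ball. If $u(t,\xi)$ and $\partial_tu(t,\xi)$ lie in a bounded subset of $C^k$, then $\xi\mapsto p^2(\delta u(\cdot,\xi))$ is $O(\delta^2)$ in $C^k$ as $\delta\to0$, uniformly on that subset.
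\item[(H3)] If $\delta$ is small and $\|u\|_{C^1},\|\tilde u\|_{C^1}\le\delta$, then $|p^2(u)-p^2(\tilde u)|\le C\delta\|u-\tilde u\|_{C^1}$.
\end{enumerate}
For the tori we also need reversibility.
\begin{enumerate}
\item[(H4)] There are a linear involution $S$ of $\R^d$ and a permutation $l\mapsto\bar l$ such that, with $(Ru)(t)=Su(-t)$,
\[
f(Ru)=-Sf(u),\qquad \tau_{\bar l}(Ru)=-\tau_l(u),\qquad K_{\bar l}(Ru)=SK_l(u)S .
\]
\end{enumerate}
Let $E$ be the space of solutions of the linearized equation
\[
u'(t)+\sum_lK_l(0)u'(t+\tau_l(0))=f^1u_t
\]
for which $u$ and $u'$ grow at most polynomially. Let $A$ denote $d/dt$ on $E$.

\subsection{Main Theorems}

\begin{theorem}[Center Manifold]\label{thm:cm}
Assume \textup{(H1)--(H3)}. Then $\dim E<\infty$. For every $k\ge2$ there are a ball $\mathcal B\subset E$ about $0$, a complete $C^k$ vector field $V$ with $V(0)=0$ and $DV(0)=A$, and a $C^k$ map $\Psi$, with the following properties.
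\begin{enumerate}
\item[(a)] The function \eqref{param} satisfies \eqref{nfde} at every $t$ with $\Phi^t\xi\in\mathcal B$.
\item[(b)] The map $\xi\mapsto u^\xi|_J$ is a $C^1$ embedding of $\mathcal B$ in $C^0(J,\R^d)$.
\item[(c)] There is a bounded linear map $\pi\colon C^1_b(\R,\R^d)\to E$ such that every solution with $\|u\|_{C^2(\R)}$ small enough equals $u^{\pi u}$, and $\Phi^t\pi u=\pi(u(t+\cdot))\in\mathcal B$ for all $t$.
\item[(d)] Under \textup{(H4)}, $R\mathcal B=\mathcal B$, $V\circ R=-RV$ and $u^{R\xi}=Ru^\xi$.
\end{enumerate}
\end{theorem}

The next three theorems concern \eqref{WF}. They hold for all $m_1,m_2,e^2>0$.

\begin{theorem}[Number of Degrees of Freedom]\label{thm:dim}
For every $\theta\in(0,\theta_*)$, the reduced equations satisfy \textup{(H1)--(H4)} at $\bar u(\theta)$. The center manifold has dimension $2n(\theta)+1$, where $n(\theta)\ge2$, $n(\theta)=2$ for small $\theta$, and
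\[
c\,\ga(\theta)\le n(\theta)\le C\,\ga(\theta).
\]
The constants $c,C>0$ depend only on $m_1/m_2$.
\end{theorem}

\begin{theorem}[Quasi-Periodic Bound Motions]\label{thm:tori}
For every $\theta\in(0,\theta_*)$ outside a countable set, every $k\ge2$ and every $\ep>0$, the reduced equations have an invariant $n(\theta)$-torus of class $C^k$ with $\|U-\bar u(\theta)\|_{C^k}<\ep$. Consequently every circular orbit is a limit of such tori, and there are bound motions with arbitrarily many independent frequencies.
\end{theorem}

\begin{theorem}[No Finite Set of Data]\label{thm:data}
Let $k\ge2$, and give the set of $C^k$ bound motions the topology of $C^k$ convergence on compact intervals. No continuous map from this set to $\R^N$ is injective. In fact, the fibers of any such map contain compact sets of arbitrarily large covering dimension.
\end{theorem}

\subsection{Some Comments on the Theorems}

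\begin{remark}
Theorem~\ref{thm:data} applies to the $k$-jet at $t=0$, and to finitely many jets at different times. In particular, no ODE of finite order with unique solutions is satisfied by all sufficiently differentiable bound motions. For slow orbits, on the other hand, the center manifold has dimension $5$, as the reduced Newtonian phase space does.
\end{remark}

\begin{remark}
One of the $n(\theta)$ modes comes from Lorentz boosts. A boosted circular orbit has periodic $u$. Since $n(\theta)\ge2$, none of the solutions in Theorem~\ref{thm:tori} is circular in any inertial frame.
\end{remark}

\begin{remark}
The size of the manifold and of the tori depends on $k$. We make no claim of $C^\infty$ regularity, and none about motions far from the circular ones.
\end{remark}

\section{Proof of the Center Manifold Theorem}\label{sec:cm}

The term $u'(t+\tau_l(u_t))-u'(t+\tau_l(0))$ is not small relative to $u'$ in any fixed $C^k$ norm. We will therefore split $u'$ into a part with one more derivative and a remainder on which (H1) gives a contraction.

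\subsection{Invariance Equations}
Let $(\mathcal Du)(t)=u(t)+\sum K_l(0)u(t+\tau_l(0))$ and $(Lu)(t)=f^1u_t$. By (H1), $(I-\mathcal D)^j$ is convolution with a measure of mass $O(\kappa^j)$ supported in $[-jH,jH]$. Hence $\Lambda=\mathcal D^{-1}L$ is convolution with a measure having exponential tails. Choose $\eta_0>0$ so small that this measure integrates $e^{2\eta_0|t|}$, and that the finitely many poles of
\[
(z-\Lambda(z))^{-1}=z^{-1}I+O(z^{-2})
\]
in $|\re z|\le\eta_0$ are purely imaginary. Here $\Lambda(z)$ is the symbol. Elements of $E$ have Fourier transforms supported at these poles. So $E$ is a finite dimensional space of exponential polynomials.

Let $G_\pm$ be the inverse Laplace transforms of $(z-\Lambda(z))^{-1}$ along $\re z=\pm\eta_0$. They are fundamental solutions of $d/dt-\Lambda$, and $|G_\pm(t)|\le Ce^{\pm\eta_0t}$. The difference $\Gamma=G_+-G_-$ is a sum of residues, so $By=\Gamma(\cdot)y$ defines a map $B\colon\R^d\to E$. Let $G=G_+$ for $t<0$ and $G=G_-$ for $t>0$. For bounded continuous $g$, the solutions of $u'=\Lambda u+g$ of polynomial growth are
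\begin{equation}\label{ug}
u[\xi,g](t)=\xi(t)+\int_0^t\Gamma(t-s)g(s)\,ds+\int_\R G(t-s)g(s)\,ds,\qquad\xi\in E.
\end{equation}
They satisfy
\begin{equation}\label{shift}
u[\xi,g](t+\cdot)=u[\zeta(t),g(t+\cdot)],\qquad \zeta'=A\zeta+Bg,\quad\zeta(0)=\xi .
\end{equation}
Define $\pi$ by $u=u[\pi u,u'-\Lambda u]$. It is bounded because restriction to $J$ is injective on $E$.

Let $u=u[\xi,g]$ and $b=\Lambda u$. Then $u'=b+g$ and $Lu=\mathcal Db$. Therefore $\delta u$ satisfies \eqref{nfde} at $t=0$ if and only if $g(0)=\Theta_0(\xi,g)$, where
\begin{equation}\label{Theta}
\begin{split}
\Theta_0(\xi,g)={}&-\sum_lK_l(\delta u)\,g(\tau_l(\delta u))+\delta^{-1}f^2(\delta u)\\
&-\sum_l\big[K_l(\delta u)\,b(\tau_l(\delta u))-K_l(0)\,b(\tau_l(0))\big].
\end{split}
\end{equation}

\subsection{The Operator}
Fix $k\ge3$; we will lose one derivative at the end. Take $\eta>0$ with $k\eta<\eta_0$ and $\kappa'=\kappa e^{k\eta H}<1$. Put $\|g\|_\eta=\sup e^{-\eta|t|}|g(t)|$, using the norm of (H1). On $E$ we use
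\[
|\xi|^2=\int_\R e^{-\eta|t|}|\xi(t)|_2^2\,dt,
\]
where $|\cdot|_2$ is a Euclidean norm, chosen $S$-invariant under (H4). Then $\|e^{tA}\|\le e^{\eta|t|/2}$ and $R$ is an isometry.

Let $\chi\colon E\to[0,1]$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and supported in $|\xi|<2$. Set $\Theta=\chi(\xi)\Theta_0$. For a small function $h\colon E\to\R^d$ supported in $|\xi|\le2$, let $\Phi_h^t$ be the flow of $V_h=A+Bh$, and define
\begin{equation}\label{op}
g_h^\xi(t)=h(\Phi_h^t\xi),\qquad (\mathcal Th)(\xi)=\Theta(\xi,g_h^\xi).
\end{equation}
Below, $o(1)$ refers to $\delta\to0$ and is uniform in the other arguments.

\subsection{Propagated Bounds for $\mathcal T$}

\begin{lemma}\label{lem:prop}
Let $\|h\|_*=\sum_{j\le k}\mu^j\sup|D^jh|$. If $\mu>0$ and then $\delta$ are small, $\mathcal T$ preserves the set $\mathcal H$ of $C^k$ functions supported in $|\xi|\le2$ with $\|h\|_*\le\delta^{1/2}$.
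\end{lemma}

\begin{proof}
The variational equations give $|D^j_\xi\Phi_h^t|\le Ce^{j\eta|t|}$ for $1\le j\le k$. Since $h$ has compact support, the derivatives of $g_h^\xi(t)$ in $(t,\xi)$ of order at most $k$ are $O(\delta^{1/2}e^{k\eta|t|})$. By \eqref{ug}, those of
\[
u,\qquad b=\Lambda u,\qquad \partial_tu=b+g,\qquad \partial_tb=\Lambda\partial_tu
\]
are $O(e^{k\eta|t|})$ for $|\xi|\le2$.

By (H2), the functions $\delta^{-1}f^2(\delta u)$, $K_l(\delta u)-K_l(0)$ and $\tau_l(\delta u)-\tau_l(0)$ of $\xi$ are $O(\delta)$ in $C^k$. So is the second line of \eqref{Theta}, by
\begin{equation}\label{mvt}
b(\tau)-b(\tau^0)=(\tau-\tau^0)\int_0^1\partial_tb\big(\tau^0+s(\tau-\tau^0)\big)\,ds .
\end{equation}
In the first sum of \eqref{Theta}, $h$ is composed with the map $\xi\mapsto\Phi_h^{\tau_l(\delta u)}\xi$, which is $e^{\tau_l(0)A}+o(1)$ in $C^k$. The chain rule and (H1) give
\[
\sup|D^j\mathcal Th|\le\kappa'\sup|D^jh|+C_\chi\sum_{i<j}\sup|D^ih|+o(1)\|h\|_{C^k}+O(\delta),
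\]
with $C_\chi$ independent of $\mu$. Thus $\|\mathcal Th\|_*\le(\kappa'+O(\mu)+o(1))\|h\|_*+O(\delta)\le\delta^{1/2}$.
\end{proof}

\subsection{Contraction Properties of $\mathcal T$}

\begin{lemma}\label{lem:contr}
If $\|g\|_{C^1(\R)},\|\tilde g\|_{C^1(\R)}\le\delta^{1/3}$, then
\begin{equation}\label{lip}
|\Theta(\xi,g)-\Theta(\tilde\xi,\tilde g)|\le(\kappa'+o(1))\|g-\tilde g\|_\eta+o(1)|\xi-\tilde\xi| .
\end{equation}
For small $\delta$, $\mathcal T$ is a $C^0$ contraction on the $C^1$ closure of $\mathcal H$.
\end{lemma}

\begin{proof}
Since $\Theta=o(1)$ and $\Theta$ vanishes for $|\xi|\ge2$, we may assume $|\xi|,|\tilde\xi|\le3$. Put $D=|\xi-\tilde\xi|+\|g-\tilde g\|_\eta$. By \eqref{ug}, $u$ and $b$ are bounded in $C^1(J)$, and $u-\tilde u$ and $b-\tilde b$ are $O(D)$ there. By (H3), each of $K_l(\delta u)$, $\tau_l(\delta u)$ and $\delta^{-1}f^2(\delta u)$ changes by $O(\delta D)$. So does the second line of \eqref{Theta}, by \eqref{mvt} applied to $b-\tilde b$. What remains, up to $O(\delta D)$, is $\sum K_l(0)(g-\tilde g)(\tau_l(\delta u))$. This is at most $\kappa'\|g-\tilde g\|_\eta$, which proves \eqref{lip}.

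Gronwall's inequality gives $|\Phi_h^t\xi-\Phi_{\tilde h}^t\xi|\le Ce^{\eta|t|}\|h-\tilde h\|_{C^0}$. As $Dh=o(1)$, we get $\|g_h^\xi-g_{\tilde h}^\xi\|_\eta\le(1+o(1))\|h-\tilde h\|_{C^0}$. Now apply \eqref{lip}.
\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{thm:cm}}
The iterates $\mathcal T^j0$ converge uniformly and are bounded in $C^k$. Their limit $h$ is a fixed point of class $C^{k-1}$. Put $\mathcal B=\{|\xi|<1\}$, $V=V_h$ and $\Psi(\xi)=\delta u[\xi,g_h^\xi](0)$. By \eqref{shift}, $u^\xi=\delta u[\xi,g_h^\xi]$, and
\begin{equation}\label{alongflow}
g_h^\xi(t)=\Theta\big(\Phi^t\xi,g_h^\xi(t+\cdot)\big).
\end{equation}
This gives (a). The map in (b) is $\delta$ times a $C^1$-small perturbation of $\xi\mapsto\xi|_J$, so it is an embedding.

For (c), let $\delta u$ be a solution, $g=u'-\Lambda u$ and $\zeta(t)=\pi(u(t+\cdot))$. If $\|u\|_{C^2}$ is small, then $|\zeta(t)|<1$ and $\|g\|_{C^1}\le\delta^{1/3}$. Hence $g(t)=\Theta(\zeta(t),g(t+\cdot))$. Let $\tilde g=g_h^{\zeta(0)}$. By \eqref{shift}, $|\zeta(t)-\Phi^t\zeta(0)|\le Ce^{\eta|t|}\|g-\tilde g\|_\eta$. Then \eqref{lip} and \eqref{alongflow} give
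\[
\|g-\tilde g\|_\eta\le(\kappa'+o(1))\|g-\tilde g\|_\eta ,
\]
so $g=\tilde g$. This is (c), with $\delta^{-1}\pi$ as the linear map.

Taking $u=0$ gives $h(0)=0$. Differentiating $h=\mathcal Th$ at $0$ gives
\[
Dh(0)=-\sum_l K_l(0)Dh(0)e^{\tau_l(0)DV(0)},
\]
so $Dh(0)=0$ by (H1).

Under (H4) we have $G(-t)=-SG(t)S$ and $\Gamma(-t)=S\Gamma(t)S$. Hence $RB=BS$, $u[R\xi,-Rg]=Ru[\xi,g]$ and $\Theta(R\xi,-Rg)=-S\Theta(\xi,g)$. So $\mathcal T$ preserves the condition $h\circ R=-Sh$, and (d) follows. \qed

\section{Verification of the Assumptions for Two Charges}\label{sec:verify}

\subsection{The Family of Circular Orbits}

\begin{lemma}\label{lem:family}
For each $\theta\in(0,\theta_*)$, equations \eqref{theta} and \eqref{schild} have a unique solution $(v_1,v_2,\om)$, and it is analytic in $\theta$. Moreover $\ga_1\asymp\ga_2$, and $v_1,v_2\to1$ as $\theta\to\theta_*$.
\end{lemma}

\begin{proof}
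Eliminating $\om$ from \eqref{schild} leaves
\begin{equation}\label{ratio}
\log\frac{m_2}{m_1}=\log\frac{\ga_1}{\ga_2}+2\artanh y-2\artanh(\mu y),
\end{equation}
where
\[
y=\frac{v_1-v_2}{v_1+v_2},\qquad
\mu=\frac{g(1-\cos\theta)+\rho(\theta-\sin\theta)}{g(1+\cos\theta)+\rho(\theta+\sin\theta)} .
\]
Since $\theta\cos\theta<\sin\theta$, $\mu$ increases with $g/\rho$, and $0<\mu\le\tan^2(\theta_*/2)<1$.

Fix $\theta$. Equation \eqref{theta} defines an arc in $(0,1)^2$, parameterized by $d=v_1-v_2$, along which $v_1$ increases and $v_2$ decreases. With $p=v_1v_2$, we have on this arc
\[
d^2=\theta^2-2p(1+\cos\theta),\qquad g=1-\theta^2+2p\cos\theta+p^2 .
\]
From $\theta\le v_1+v_2\le1+p$ we get $\cos\theta+p\ge\cos1>1/2$. Therefore
\[
\rho^2\,\partial_p(g/\rho)=2(\cos\theta+p)\rho-g\sin\theta>0 .
\]
So $\mu$ decreases with $d$ for $d\ge0$. The right side of \eqref{ratio} is thus an odd function of $d$ with positive derivative. It is unbounded, since $\ga_1v_1/(\ga_2v_2)\to\infty$ at the end of the arc. This gives existence, uniqueness and analyticity.

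The bound on $\mu$ gives $\ga_1v_1\asymp\ga_2v_2$, hence $\ga_1\asymp\ga_2$. The last claim follows from the monotonicity of $\theta$ in each $v_j$.
\end{proof}

\subsection{The Delayed Accelerations}
For an acceleration $a$ of particle $j$, let $\|a\|_j^2=a_\perp^2+\ga_j^2a_\parallel^2$, with components taken relative to the velocity. The corresponding four-acceleration has length $\ga_j^2\|a\|_j$. Set
\begin{equation}\label{kappaj}
\kappa_j=\frac{e^2\om}{m_j\ga_j\rho}=\frac{v_j\rho^2}{W_j}.
\end{equation}

\begin{lemma}\label{lem:neutral}
Solve \eqref{WF} for $\ddot x_j$. On a circular orbit, each of the two matrices multiplying a delayed value of $\ddot x_{j'}$ has rank at most one, and norm at most $\kappa_j/2$ from $\|\cdot\|_{j'}$ to $\|\cdot\|_j$. Moreover
\begin{equation}\label{kappa}
\kappa:=\sqrt{\kappa_1\kappa_2}\le\frac{\theta+v_1v_2\sin\theta}{\theta+\sin\theta}<1 .
\end{equation}
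\end{lemma}

\begin{proof}
Let $\mathbf u_j,\mathbf a_j$ be the four-velocities and four-accelerations, and let $X$ be the null vector joining the two interacting events. Then $|X\cdot\mathbf u_j|=\ga_j\rho/\om$. Up to sign, the part of the Li\'enard--Wiechert tensor containing $\mathbf a_{j'}$ is
\[
\frac{e_{j'}}{(X\cdot\mathbf u_{j'})^2}\,X\wedge Y,\qquad
Y=\mathbf a_{j'}-\frac{X\cdot\mathbf a_{j'}}{X\cdot\mathbf u_{j'}}\,\mathbf u_{j'} .
\]
It depends only on the class of $Y$ in $X^\perp/\R X$, which has dimension one for planar motion. This gives the rank.

The Minkowski length of $Y$ is at most that of $\mathbf a_{j'}$, and $(X\wedge Y)\mathbf u_j$ has length $|Y|\,|X\cdot\mathbf u_j|$. So the contribution to $|\mathbf a_j|$ is at most
\[
\frac{e^2\om\ga_j}{2m_j\ga_{j'}^2\rho}\,|\mathbf a_{j'}| ,
\]
which is the stated bound. Finally,
\[
W_1W_2\ge\rho^2(v_1\theta+v_2\sin\theta)(v_2\theta+v_1\sin\theta)\ge\rho^2v_1v_2(\theta+\sin\theta)^2 ,
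\]
and \eqref{kappa} follows from \eqref{kappaj}.
\end{proof}

\begin{proposition}\label{prop:H}
The reduced equations satisfy \textup{(H1)--(H4)} at every $\bar u(\theta)$.
\end{proposition}

\begin{proof}
Take $H>\theta/\om$. Given $u$ on $J$, define $\psi,x_1,x_2$ by integrating the last two equations of \eqref{recon} from $\psi(0)=0$, $x_1(0)=r(0)$, $x_2(0)=0$. Let $Z=(u,\psi,x_1,x_2)$. The four delays $\tau_l$ solve \eqref{cone} at $t=0$, and they are simple roots because the speeds are below $1$. Since $\ddot x_j=e^{i\psi}(\dot w_j+i\dot\psi w_j)$, we obtain \eqref{nfde}, with $f$ and $K_l$ smooth functions of $Z(0)$, the $\tau_l$ and the $Z(\tau_l)$.

Lemma~\ref{lem:neutral} gives (H1) for the norm $\max\big(|r|,\kappa_1^{-1/2}\|w_1\|_1,\kappa_2^{-1/2}\|w_2\|_2\big)$. The symmetry $x_j(t)\mapsto\overline{x_j(-t)}$ gives (H4), with $S(r,w_1,w_2)=(r,-\bar w_1,-\bar w_2)$.

For (H2), let the deviation from $\bar u(\theta)$ be $\delta u(t,\xi)$. Then $Z=Z^0(t)+\delta Z^1+O(\delta^2)$ in $C^k$. Here $Z^0$ is smooth, $Z^1$ is linear in $u$ and $C^0$-bounded by it, and $Z^1,\partial_tZ^1$ are bounded in $C^k$. The implicit function theorem gives $\tau_l=\tau_l^0+O(\delta)$ in $C^k$. By \eqref{mvt} applied to $Z^1$,
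\[
Z(\tau_l)=Z^0(\tau_l)+\delta Z^1(\tau_l^0)+O(\delta^2)\quad\text{in }C^k .
\]
Inserting this in \eqref{cone} proves (H2) for $\tau_l$, and then for $f$ and $K_l$.

For (H3), the map $u\mapsto Z$ is smooth on $C^1(J)$. The evaluation $(Z,\tau)\mapsto Z(\tau)$ is $C^1$, with derivative $(W,s)\mapsto W(\tau)+\dot Z(\tau)s$. In operator norm this differs from its value at $(Z^0,\tau^0)$ by $O(\|Z-Z^0\|_{C^1}+|\tau-\tau^0|)$. Hence each functional $p$ is $C^1$ with $\|Dp(u)-Dp(0)\|\le C\|u\|_{C^1}$, which implies (H3).
\end{proof}

\section{The Characteristic Roots}\label{sec:roots}

\subsection{The Characteristic Matrix}\label{sec:matrix}
Use units with $\om=1$, and write
\[
x_j=(-1)^{j+1}(v_j+p_j+iq_j)e^{it}.
\]
The linearized equations for $(p_1,q_1,p_2,q_2)$ have constant coefficients. The function $ye^{i\la t}$ solves them when $M(\la)y=0$, for a $4\times4$ matrix $M$. Since the equations are variational, $M$ is Hermitian for real $\la$.

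We normalize $M$ as follows. For $\la>0$, the coefficient of $\ep^2$ in the action per unit time, along the perturbation $\ep\re(ye^{i\la t})$, is $\frac{e^2}{4\rho}\langle My,y\rangle$. This coefficient depends only on the first order displacement, because the circular orbit is stationary. We have
\begin{equation}\label{M}
\langle My,y\rangle=\sum_j\kappa_j^{-1}\big(|i\la p_j-q_j|^2+\ga_j^2|i\la q_j+p_j|^2\big)+\langle M_{\rm int}y,y\rangle .
\end{equation}
The form of the fields gives the following structure. The diagonal $2\times2$ blocks of $M_{\rm int}$ are polynomials in $\la$ of degree at most $1$. The off-diagonal blocks are combinations of $e^{\pm i\la\theta}$ with polynomial coefficients of degree at most $2$. All coefficients are analytic in $(v_1,v_2)$ up to and including $(1,1)$, since only $\rho$ and $\theta$ occur in denominators. By reversibility, the $pp$ and $qq$ entries are even in $\la$ and the $pq$ entries are odd.

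By Lemma~\ref{lem:neutral}, the part of $M$ of degree $2$ is at least $(1-\kappa)\la^2\diag(\kappa_j^{-1},\kappa_j^{-1}\ga_j^2)$. Hence
\begin{equation}\label{largela}
M(\la)>0\quad\text{for large real }\la,\text{ locally uniformly in }\theta\in(0,\theta_*).
\end{equation}

Put $z=i\la\theta$ and $P(z,\theta)=\det M$. This function is even in $z$ and real for imaginary $z$. Rotations give a zero at $z=0$, which is at least double by evenness. Translations give solutions $ye^{\pm it}$. Boosts, $\delta x_j=\beta t-(\beta\cdot x_j)\dot x_j$, give solutions $(ty+y')e^{\pm it}$. So $\pm i\theta$ are at least double zeros, and
\[
\widetilde P(z,\theta)=\frac{P(z,\theta)}{z^2(z^2+\theta^2)}
\]
is entire in $z$. Let $2n(\theta)$ be the number of its purely imaginary zeros, counted with multiplicity.

The multiplicity of a characteristic root is the dimension of the corresponding space of exponential polynomial solutions. By \eqref{recon}, these solutions map onto those of the linearized reduced equation. The kernel consists of the infinitesimal rotation and the two translations. So the reduced equation has the roots of $z\widetilde P$, and
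\begin{equation}\label{dimE}
\dim E=2n(\theta)+1 .
\end{equation}

\subsection{Slow Orbits}
We now find all the roots for small $\theta$, including those off the imaginary axis. Put
\[
\beta_1(\zeta)=\tfrac12(1-\zeta+\zeta^2),\qquad\beta_2(\zeta)=\zeta(1-\zeta).
\]
For $\re L$ large and $a=1,2$, let $Z_a(L)$ be the solution of $z+\log\beta_a(1/z)=L$ with large real part. By the implicit function theorem,
\begin{equation}\label{Z}
Z_1=L+\log2+\frac1L+\cdots,\qquad Z_2=L+\log L+\frac{1+\log L}{L}+\cdots .
\end{equation}
The omitted terms are convergent power series of order at least two, in $1/L$ for $Z_1$ and in $(1/L,\log L/L)$ for $Z_2$.

\begin{lemma}\label{lem:slow}
There are $\theta_1>0$ and an analytic function $L(\theta)=2\log(1/\theta)+O(1)$ with the following property. For $0<\theta<\theta_1$, all zeros of $\widetilde P$ are simple. Up to sign they are the analytic functions
\[
i\theta,\qquad i\theta\la_r(\theta),\qquad z_{a,m}(\theta)=Z_a(L+i\pi m)+O(\theta)\quad(a=1,2,\ m\in\Z).
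\]
Here $\la_r=1-\theta^2/2+O(\theta^4)$ is real, and $\re z_{a,m}>0$.
\end{lemma}

\begin{proof}
Take the delay as the unit, so that $\om=\theta$. The implicit function theorem, applied to \eqref{theta} and \eqref{schild}, shows that the radii $v_j/\theta$ are analytic at $\theta=0$, with values $m_{j'}/(m_1+m_2)$. It also shows that $\epsilon=e^2/\sqrt{m_1m_2}$ is $\theta^2$ times a positive analytic function. Put $L=\log(1/\epsilon)$.

At $\theta=0$ the charges are at rest at unit distance. The linearized advanced field is then that of a dipole, with matrix $e^z\diag\big(2(1-z),-(1-z+z^2)\big)$. The retarded one is obtained by $z\mapsto-z$. Weight the displacements by $\sqrt{m_j}$ and put $\zeta=1/z$. The characteristic matrix becomes
\begin{equation}\label{slowM}
z^2\big[I+\theta A_0(\zeta,\theta)+\epsilon e^{-z}A_-(\zeta,\theta)+\epsilon e^{z}A_+(\zeta,\theta)\big].
\end{equation}
Here $A_0,A_\pm$ are quadratic in $\zeta$ and analytic at $\theta=0$. The eigenvalues of $A_+(\zeta,0)$ are $\pm\beta_1(\zeta)$ and $\pm\beta_2(\zeta)$. By Lemma~\ref{lem:neutral}, $A_+(0,\theta)$ has rank at most $2$.

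\emph{Large roots.} For small $\zeta,\theta$ and $|y|<2$, let
\[
N(\zeta,\theta,y)=(I+\theta A_0+\epsilon yA_-)^{-1}A_+ .
\]
This matrix has two simple eigenvalues near $\pm1/2$. By the rank bound, its block on the complementary spectral subspace vanishes at $\zeta=0$. Divided by $\zeta$, that block has simple eigenvalues near $\pm1$. So the four eigenvalues of $N$ are $\pm\beta_a(\zeta)(1+\theta E_{a,\pm})$, with $E_{a,\pm}(\zeta,\theta,y)$ holomorphic and bounded. They are distinct for $\zeta\ne0$.

Fix a large $r_0$. For $\re z\ge0$ and $|z|\ge r_0$, the determinant of \eqref{slowM} is a nonvanishing factor times $\det(I+\epsilon e^zN(1/z,\theta,e^{-z}))$. Its zeros are the solutions of
\begin{equation}\label{fp}
z=L+i\pi m-\log\beta_a(1/z)-\log\big(1+\theta E_{a,\pm}(1/z,\theta,e^{-z})\big),
\end{equation}
where the sign is determined by the parity of $m$. For small $\theta$, the right side has real part greater than $r_0$. It is a contraction of the half-plane $\re z\ge r_0$, uniformly in $m$. So each pair $(a,m)$ gives exactly one root. This root is simple and has the stated form.

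\emph{Small roots.} On $|z|\le r_0$ the determinant of \eqref{slowM} tends to $z^8$, so there are eight more roots. Keep the unit of length and take $1/\om$ as the unit of time. The speed of light is then $1/\theta$.

On analytic trajectories, \eqref{WF} is analytic and even in the inverse speed of light. Its Taylor polynomial of degree two is the Euler--Lagrange equation of Darwin's Lagrangian \cite[\S65]{LL}. Therefore the circular orbits of the two systems agree up to $O(\theta^4)$. So do their characteristic matrices, locally uniformly in $\la$.

At $\theta=0$ the determinant is a multiple of $\la^2(\la^2-1)^3$, that of the Kepler problem. This accounts for all eight roots. The sum of the three roots near $1$ is a contour integral, so it is the same in both systems up to $O(\theta^4)$. In both systems, two of these roots equal $1$. For \eqref{WF} this was shown in Section~\ref{sec:matrix}. For Darwin's system it follows from translation invariance and conservation of momentum.

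The third root in Darwin's system is the ratio of the radial to the angular frequency. By \cite{Dar}, the apsides advance by $\pi e^4/(c^2\mathcal J^2)+O(c^{-4})$ per revolution, for any masses, where $\mathcal J$ is the angular momentum. Here $c=1/\theta$ and $e^2/\mathcal J=1+O(\theta^2)$. This gives the expansion of $\la_r$. It is real because nonreal roots come in conjugate pairs.
\end{proof}

\subsection{Independence of the Frequencies}

\begin{proposition}\label{prop:indep}
For $\theta_0\in(0,\theta_*)$ outside a countable set, all zeros of $\widetilde P(\cdot,\theta_0)$ are simple. For such $\theta_0$, the $n=n(\theta_0)$ zeros on the positive imaginary axis extend to purely imaginary analytic functions $z_1(\theta),\dots,z_n(\theta)$ near $\theta_0$. These functions are linearly independent.
\end{proposition}

\begin{proof}
The function $e^{4z}P$ is a polynomial in $(z,e^z)$. Its coefficients are holomorphic in a connected complex neighborhood of $(0,\theta_*)$. By Lemma~\ref{lem:cont}, any finite set of holomorphic germs of roots can be continued, along a common path, to a point of $(0,\theta_1)$. Identities between germs are preserved in both directions.

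A germ of multiple roots of $\widetilde P$ would thus contradict Lemma~\ref{lem:slow}. Also $\widetilde P(\cdot,\theta)\not\equiv0$ for real $\theta$, by \eqref{largela}. So the points of $\{\widetilde P=\partial_z\widetilde P=0\}$ with real $\theta$ are isolated, which proves the first claim. Simple imaginary roots stay imaginary, by the symmetry $z\mapsto-\bar z$.

The germs $\pm z_1,\dots,\pm z_n$ are distinct and remain so under continuation. It therefore suffices to prove that the functions listed in Lemma~\ref{lem:slow} are linearly independent. A finite relation among them gives
\begin{equation}\label{relation}
\sum_{a,m}c_{a,m}Z_a(L+i\pi m)=O(\theta)=O(e^{-L/2}),\qquad L\to\infty .
\end{equation}
The left side has an asymptotic expansion in the scale $L^{-p}(\log L)^q$, given by
\[
\sum_a\sum_{j\ge0}\frac{\mu_{a,j}}{j!}Z_a^{(j)}(L),\qquad\mu_{a,j}=\sum_mc_{a,m}(i\pi m)^j .
\]
By \eqref{relation}, all coefficients of this expansion vanish.

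Suppose some $c_{2,m}\ne0$. By Vandermonde's determinant there is a least $j$ with $\mu_{2,j}\ne0$. By \eqref{Z}, the coefficient of $L^{-j-1}\log L$ is $(-1)^j\mu_{2,j}$, a contradiction. So all $c_{2,m}$ vanish. The same argument, with the coefficient of $L^{-j-1}$, shows that all $c_{1,m}$ vanish. Finally, $\theta$ and $\theta\la_r$ are independent because $\la_r$ is not constant.
\end{proof}

\subsection{Fast Orbits}
We return to $\om=1$ and put $\alpha=\la\theta$. We show that, as $\la$ increases, $M(\la)$ loses and regains positivity many times.

\begin{lemma}\label{lem:pos}
There is $C$ such that $M(\la)>0$ whenever $\ga\ge C$, $\la\ge1$ and $\la^2(\ga^{-2}+\sin^2\alpha)\ge C$.
\end{lemma}

\begin{proof}
By \eqref{kappaj}, $\kappa_j\to1$ as $\ga\to\infty$. By \eqref{kappa}, $1-\kappa\ge c\ga^{-2}$. Put $\tilde q=q-ip/\la$. The terms of \eqref{M} containing $\ga_j^2$ sum to at least $c\ga^2\la^2|\tilde q|^2$. All other terms have coefficients bounded as $\ga\to\infty$.

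By parity, the $pp$ part of these other terms is
\[
\la^2\Big(\sum_j\kappa_j^{-1}|p_j|^2+2\beta\cos\alpha\,\re(p_1\bar p_2)\Big)+O\big((\la|\sin\alpha|+1)|p|^2\big),
\]
where $|\beta|\le1$ by Lemma~\ref{lem:neutral}. The first term is at least
\[
c\la^2(1-\kappa|\cos\alpha|)|p|^2\ge c'\la^2(\ga^{-2}+\sin^2\alpha)|p|^2 .
\]
The $pq$ part is $O((\la^2|\sin\alpha|+\la)|p||q|)$, and the $qq$ part is $O(\la^2|q|^2)$. Using $|q|\le|\tilde q|+|p|/\la$ and Young's inequality, we obtain
\[
\langle My,y\rangle\ge\big(c\la^2(\ga^{-2}+\sin^2\alpha)-C\big)|p|^2+(c\ga^2-C)\la^2|\tilde q|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:neg}
There are $l_0,c>0$ and numbers $\alpha_l=2\pi l+O(1/l)$ such that $M(\alpha_l/\theta)$ has a negative eigenvalue for all integers $l$ with $l_0\le l\le c\ga$.
\end{lemma}

\begin{proof}
Consider the world lines
\begin{equation}\label{test}
X_j(s)=\big(s+\ep\sin\la s,\ (-1)^{j+1}(v_j+\ep\la\cos\la s)e^{is}\big).
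\end{equation}
Their first order displacement corresponds to $y=(\la,iv_1,\la,iv_2)$. Let $Q=\frac12\langle My,y\rangle$, which is $2\rho/e^2$ times the coefficient of $\ep^2$ in the mean action. The kinetic terms of \eqref{action} along \eqref{test} contribute
\[
\sum_j\frac{\la^4+\ga_j^2(1-v_j)^2\la^2}{2\kappa_j}=\la^4+O(\ga^{-2}\la^4),\qquad\la\ge1 .
\]
The interaction contributes a combination of $1,\cos\alpha,\sin\alpha$, with coefficients that are polynomials in $\la$ of degree at most $4$, analytic at $v_1=v_2=1$. Hence, for $\alpha\ge\pi$,
\begin{equation}\label{QQ}
Q(\alpha/\theta)=Q_*(\alpha/\theta_*)+O(\ga^{-2}\alpha^4),
\end{equation}
where $Q_*$ is $\la^4$ plus the interaction term at $v_1=v_2=1$. We compute it.

Let $\vartheta=s_1-s_2$ and $\bar s=(s_1+s_2)/2$. Then $\sigma=\sigma_0+2\ep h\cos\la\bar s+\ep^2\sigma_2$, where
\[
\sigma_0=\vartheta^2-2-2\cos\vartheta,\qquad
h=2\vartheta\sin\tfrac{\la\vartheta}2-2\la(1+\cos\vartheta)\cos\tfrac{\la\vartheta}2 .
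\]
The mean of $\sigma_2$ over $\bar s$ is
\[
F=1-\cos\la\vartheta-\la^2(1+\cos\la\vartheta\cos\vartheta).
\]
Primes now denote $d/d\vartheta$. Put $\rho=\sigma_0'/2$, $a=\rho'/\rho$ and $k=h''+\la^2h/4$. We have $X_1'\cdot X_2'=-\frac12\partial_{s_1}\partial_{s_2}\sigma$ and $\partial_{s_1}\partial_{s_2}=\frac14\partial_{\bar s}^2-\partial_\vartheta^2$. So the mean of the $\ep^2$ coefficient of $\delta(\sigma)X_1'\cdot X_2'$ is
\[
\rho'h^2\,\delta''(\sigma_0)+(hk+\rho'F)\,\delta'(\sigma_0)+\tfrac12F''\delta(\sigma_0).
\]
For an even function $\phi$, the integral $\int\delta^{(j)}(\sigma_0)\phi\,d\vartheta$ is the value of $\big(-\frac1{2\rho}\frac d{d\vartheta}\big)^j(\phi/\rho)$ at $\theta_*$. Therefore $Q_*=\la^4+Q_h+Q_F$, where
\[
Q_h=\Big(\frac{(ah^2)'}{2\rho}-\frac{hk}\rho\Big)'\Big|_{\theta_*},\qquad Q_F=(F'-aF)'\big|_{\theta_*}.
\]

Let $\sC,\sS$ be the cosine and sine of $\theta_*/2$, and let $\cc,\sn$ be those of $\alpha/2$, with $\alpha=\la\theta_*$. At $\vartheta=\theta_*=2\sC$ we have
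\begin{gather*}
\rho=2\sC(1+\sS),\qquad a=\frac{\sC}{1+\sS},\qquad b:=-a'=\frac1{1+\sS},\qquad a''+ab=\frac{5-4\sS}{\rho},\\
h=4\sC(\sn-\la\sC\cc),\qquad h'=2(1+\la^2\sC^2)\sn+2\la\sC(1+2\sS)\cc,\\
k=4\la\sC(\sC\cc-\la\sS\sn),\qquad k'=-2\la(2+\la^2)\sC\sS\cc-2\la^2(2\sC^2-\sS^2)\sn .
\end{gather*}
Substitution gives
\begin{align*}
Q_h={}&\rho^{-1}\Big[\big(\tfrac{a''+ab}2-\tfrac{a\la^2}4\big)h^2-(2b+a^2)hh'+ah'^2+2ahk-h'k-hk'\Big]\\
={}&-2\sC^2\la^4\cos\alpha+2a(2+2\sS+\sS^2)\la^3\sin\alpha+a^2\la^2(1+3\cos\alpha)\\
&-2a^3\la\sin\alpha-2\sS b^2(1-\cos\alpha),\\
Q_F={}&\big[\la^4\cos\theta_*+\la^2(1+(1-b)\cos\theta_*-a\sin\theta_*)\big]\cos\alpha\\
&-\big[\la^3(a\cos\theta_*+2\sin\theta_*)+a\la\big]\sin\alpha+b(1-\cos\alpha)-b\la^2 .
\end{align*}
The sum factors:
\begin{align*}
Q_*&=(\la^4+a^2b)(1-\cos\alpha)+a\la(3\la^2-2b-a^2)\sin\alpha+\la^2\big[(b+3a^2)\cos\alpha+a^2-b\big]\\
&=2\big[(\la^2-b)\sn+a\la\cc\big]\big[(\la^2-a^2)\sn+2a\la\cc\big].
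\end{align*}

Take $\alpha_l=2\pi l-3a\theta_*/(2\pi l)$. There the two brackets equal $\mp(-1)^la\la/2+O(1/\la)$, so $Q_*=-a^2\la^2/2+O(1)$. By \eqref{QQ}, $Q(\alpha_l/\theta)\le-c'l^2+C\ga^{-2}l^4$ for large $l$. This is negative for $l\le c\ga$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{thm:dim}}
By Proposition~\ref{prop:H} and \eqref{dimE}, it remains to estimate $n(\theta)$. Lemma~\ref{lem:slow} gives $n=2$ for small $\theta$.

\emph{The bound $n\ge2$.} Consider the world lines
\[
\big(s+\ep T\la^{-1}\sin\la s,\ (-1)^{j+1}(v_j+\ep p_j\cos\la s)e^{is}\big).
\]
As $\la\to0$, their mean action converges, with its $\ep$-derivatives, to the mean over $\phi$ of \eqref{ell} evaluated at $1/\om=1+\ep T\cos\phi$ and radii $v_j+\ep p_j\cos\phi$. Since $\partial_{v_j}\ell=0$, the Hessian of $\ell$ in these variables is equivalent to its Hessian in $(1/\om,v_1,v_2)$. The latter is indefinite, because $\ell$ is linear in $1/\om$ and $\partial_{1/\om}\partial_{v_1}\ell\ne0$. So $M(\la)$ has a negative eigenvalue for small $\la>0$. By \eqref{largela}, the number of negative eigenvalues changes at some $\la>0$.

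Suppose the zeros of $\widetilde P$ are simple. Then $\la=1$ is exactly a double zero of $\det M$. The kernel there has dimension one, since the boost solution has a secular term. So no eigenvalue changes sign at $\la=1$, and there is a second positive root. For the remaining $\theta$, the bound follows by continuity of the roots and \eqref{largela}.

\emph{The bound $n\ge c\ga$.} We may assume $\ga$ large. Increasing $l_0$ if necessary, Lemma~\ref{lem:pos} gives $M>0$ at $\alpha=2\pi l+\pi/2$ for $l\ge l_0$. By Lemma~\ref{lem:neg}, $\det M$ vanishes in each of the disjoint intervals $\alpha_l<\alpha<2\pi l+\pi/2$ with $l_0\le l\le c\ga$.

\emph{The bound $n\le C\ga$.} For $\theta\ge\theta_1$, Lemma~\ref{lem:pos} and \eqref{largela} confine the real zeros to $|\alpha|\le C\ga$. As a function of $\alpha$, $\det M$ lies in the span of $\alpha^je^{im\alpha}$, $j\le8$, $|m|\le4$. This space is finite dimensional and translation invariant. By compactness of its unit sphere and Hurwitz's theorem, its nonzero elements have a uniformly bounded number of zeros in any unit interval. \qed

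\section{Quasi-Periodic Motions}\label{sec:tori}

\subsection{Proof of Theorem \ref{thm:tori}}
Let $\theta_0$ be as in Proposition~\ref{prop:indep} and $n=n(\theta_0)$. The frequencies in physical time are $\nu_j(\theta)=\om(\theta)z_j(\theta)/(i\theta)$. They are linearly independent analytic functions. Fix a short compact interval $I$ around $\theta_0$, and let $K$ be given by Lemma~\ref{lem:kam} for these frequencies and $r=k$. Apply Theorem~\ref{thm:cm} at $\bar u(\theta_0)$ with smoothness $\max(K,k)+4$.

By part (c), the nearby circular orbits give an analytic curve of equilibria of $V$,
\[
\xi(\theta)=\pi\big(\bar u(\theta)-\bar u(\theta_0)\big).
\]
By (b) and (d), these are fixed by $R$. We have $\xi'(\theta_0)\ne0$, because $\Psi(\xi(\theta))=\bar u(\theta)-\bar u(\theta_0)$ and $\theta$ is a smooth function of $(v_1,v_2)$.

Let $\mathbf e$ be an eigenvector of $DV(\xi(\theta))$. Then $\partial_\xi u^\xi\,\mathbf e$ is an exponential solution of the equations linearized at $\bar u(\theta)$, and it is nonzero by (b). So each eigenvalue is a characteristic root at $\theta$. Since the roots at $\theta_0$ are simple, the eigenvalues are exactly $0$ and $\pm i\nu_j(\theta)$.

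Choose eigenvectors $\mathbf e_j(\theta)$ for $i\nu_j(\theta)$ with $R\mathbf e_j=\bar{\mathbf e}_j$. To do so, choose them at $\theta_0$ and apply the spectral projections. Introduce coordinates $(\theta,\zeta)\in\R\times\C^n$ by
\[
\xi=\xi(\theta)+\sum_j\re\big(\zeta_j\mathbf e_j(\theta)\big).
\]
In them, $R$ is $\zeta\mapsto\bar\zeta$, and $V$ reads
\[
\dot\theta=O(|\zeta|^2),\qquad\dot\zeta_j=i\nu_j(\theta)\zeta_j+O(|\zeta|^2).
\]
Put $\zeta_j=\delta y_je^{i\varphi_j}$ with $1/2<y_j<2$, and $y=(\theta,y_1,\dots,y_n)$. We obtain
\[
\dot\varphi=\nu(\theta)+O(\delta),\qquad\dot y=O(\delta)\qquad\text{in }C^K,
\]
a system reversible under $\varphi\mapsto-\varphi$.

Take a short subinterval $I'\subset I$ around $\theta_0$, inside the coordinate domain. Cut off the $O(\delta)$ terms in $y$ outside a neighborhood of the segment $I'\times\{(1,\dots,1)\}$, and extend $\nu$ smoothly. For small $\delta$, Lemma~\ref{lem:kam} gives a $C^k$ embedded invariant torus with Diophantine frequency, in the region where nothing was modified.

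Compose its parameterization with $\bar u(\theta_0)+\Psi$. By (a) and (b), the result is an invariant $n$-torus in the sense of Section~\ref{sec:para}. It is $\ep$-close to $\bar u(\theta_0)$ if $I'$ is short and $\delta$ is small. By \eqref{recon}, its solutions give bound motions. The last assertion follows from the density of the admissible $\theta_0$ and Theorem~\ref{thm:dim}. \qed

\subsection{Proof of Theorem \ref{thm:data}}
Take an invariant $n$-torus of class $C^k$ with $n>N$. Reconstruct the motions by \eqref{recon}, with $\psi(0)=0$ and $x_2(0)=0$. This embeds $\T^n$ in the set of $C^k$ bound motions. By Hurewicz's theorem \cite[Theorem VI.7]{HW}, a continuous map from a compact metric space of dimension $n$ to $\R^N$ has a fiber of dimension at least $n-N$. By Theorems~\ref{thm:dim} and~\ref{thm:tori}, $n$ can be arbitrarily large. \qed

\appendix
\section{Continuation of Roots}

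\begin{lemma}\label{lem:cont}
Let $\mathcal P(z,Z,\theta)\not\equiv0$ be a polynomial in $(z,Z)$ with coefficients holomorphic in a domain $D\subset\C$. There is a countable set $\Sigma\subset D$ such that every holomorphic germ $z(\theta)$ with $\mathcal P(z,e^z,\theta)=0$ continues along every polygonal path in $D\setminus\Sigma$.
\end{lemma}

Note that any two points of $D\setminus\Sigma$ are joined by such a path.

\begin{proof}
The main point is that roots cannot escape to infinity. Factor $\mathcal P$ over the field of meromorphic functions on $D$, and discard repeated factors and powers of $Z$. Regard the result as a polynomial in $Z$. Its leading coefficient, its constant coefficient and its discriminant are nonzero polynomials in $z$. Put in $\Sigma$ the zeros and poles of all the nonzero meromorphic coefficients that occur.

Let $\theta_0\notin\Sigma$. For $\theta$ near $\theta_0$ and $|z|$ large, the roots $Z$ are distinct, and $Z$ and $1/Z$ grow at most polynomially in $z$. So, for some integer $N$, the functions $Z^{\pm1}$ are meromorphic in $(z^{-1/N},\theta)$, with poles only at $z=\infty$. Hence each root has the form $Z=z^sY(z^{-1/N},\theta)$, where $s$ is rational and $Y$ is holomorphic and nonvanishing near $(0,\theta_0)$. Differentiating $e^z=z^sY$ along a germ gives
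\[
\big(1+O(1/|z|)\big)\frac{dz}{d\theta}=\frac{\partial_\theta Y}{Y}=O(1).
\]
So a germ continued along a segment ending at $\theta_0$ stays bounded. It converges, since the zeros of $\mathcal P(z,e^z,\theta_0)$ are isolated.

Away from vertical lines, the analytic curve $\mathcal P(z,e^z,\theta)=0$ is locally a graph over $\theta$, except at isolated points. Add the projections of these points to $\Sigma$. Then the germ continues through $\theta_0$.
\end{proof}

\section{A Reversible KAM Lemma}

The next result is of a well known type \cite{Sev,Rus}. We prove the finitely differentiable version that we use. The slow iteration is as in \cite{Pos}, and the smooth cutoff of the small divisors is as in \cite{EFK}.

\begin{lemma}\label{lem:kam}
Let $\Omega_0\colon\R^p\to\R^n$ have bounded derivatives of all orders. Suppose its components are analytic and linearly independent on a compact segment $I\subset\R^p$. For each $r\ge1$ there is $K$ such that the following holds for every subsegment $I'$.

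Let $X=(\Omega_0(y),0)+P$ be a vector field on $\T^n\times\R^p$, reversible under $\varphi\mapsto-\varphi$, with $\ep=\|P\|_{C^K}$ small enough. Then there are $y_*\in I'$, a Diophantine vector $\Omega$, and an embedding $W$ of $\T^n$, which is $O(\ep)$-close in $C^r$ to $\varphi\mapsto(\varphi,y_*)$, such that $X\circ W=DW\,\Omega$.
\end{lemma}

\begin{proof}
\emph{Frequencies.} By analyticity and compactness there are $s\ge1$ and $c>0$ such that $\max_{i\le s}|\partial^i(k\cdot\Omega_0)|\ge c|k|$ on $I$ for all $k\in\R^n$. Here $\partial$ is the derivative along $I$. The same holds, with $c/2$, for all $\widetilde\Omega$ in a $C^{s+1}$ neighborhood of $\Omega_0$.

For these $\widetilde\Omega$, the standard sublevel estimate \cite[Theorem 17.1]{Rus} bounds the length of $\{|k\cdot\widetilde\Omega|\le t|k|\}\cap I$ by $Ct^{1/s}$. Put $\tau=ns$ and sum over $k$. We find $c_0>0$ such that each $\widetilde\Omega$ satisfies
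\begin{equation}\label{dioph}
|k\cdot\widetilde\Omega(y_*)|\ge c_0|k|^{-\tau},\qquad k\in\Z^n\setminus\{0\},
\end{equation}
at some $y_*\in I'$.

\emph{Norms.} Put $b=\tau+1$ and $a=2\tau+2n+b$, and take $K>a+b(r+s+2)+2$. Let $N_j=\Lambda^j$ and $\ep_j=\ep N_j^{1-K}$, with $\Lambda$ large, to be fixed. Let $|\cdot|_{j,l}$ be the $C^l$ norm in the variables $(N_j\varphi,N_j^by)$, and $|\cdot|_j=|\cdot|_{j,K}$. The constants $C,C_l$ below do not depend on $j$ or $\Lambda$.

We construct reversible fields $X_j=(\Omega_j(y),0)+P_j$, with $X_0=X$, such that
\[
|P_j|_j\le\ep_j,\qquad|\Omega_{j+1}-\Omega_j|_{j+1,l}\le C_l\ep_j\quad\text{for all }l.
\]
For small $\ep$, the second bound implies $|D^l\Omega_j|\le C_lN_j^{b(l-1)}$ for $l\ge1$.

\emph{One step.} Let $N=N_{j+1}$. In the variables $(N\varphi,N^by)$, convolve $P_j$ with a radial Schwartz kernel whose Fourier transform equals $1$ near $0$ and is supported in the unit ball. The result $Q=(f,g)$ is a trigonometric polynomial of degree at most $N$ in $\varphi$, with $f$ even and $g$ odd. In these variables, the derivatives of $P_j$ of order $K$ are at most $\Lambda^{-K}\ep_j$. Hence
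\[
|Q|_{j+1,l}\le C_l\ep_j,\qquad|P_j-Q|_{j+1}\le C\Lambda^{-K}\ep_j .
\]

Let $\psi$ be smooth and odd, with $\psi(x)=1/x$ for $|x|\ge1/4$. Let $\mathcal G$ multiply the $k$-th Fourier coefficient by
\[
\frac{N^\tau}{ic_0}\,\psi\Big(\frac{N^\tau k\cdot\Omega_j(y)}{c_0}\Big).
\]
The operator $\mathcal G$ is real and exchanges parities. On polynomials of degree at most $N$, its norm for $|\cdot|_{j+1,l}$ is at most $C_lN^{\tau+n}$. It inverts $\Omega_j\cdot\partial_\varphi$, up to the mean $\langle\cdot\rangle$, over the open set
\[
O_j=\{y:\ |k\cdot\Omega_j(y)|>c_0N^{-\tau}/4\ \text{ for }0<|k|\le N\}.
\]
Define
\[
w=\mathcal Gg,\qquad v=\mathcal G(f+D\Omega_jw),\qquad F_j=\mathrm{id}+(v,w),\qquad\Omega_{j+1}=\Omega_j+\langle f\rangle .
\]
Define $P_{j+1}$ by
\[
DF_j\,P_{j+1}=\big(\Omega_j(y+w)-\Omega_j-D\Omega_jw,\,0\big)+(Q\circ F_j-Q)+(P_j-Q)\circ F_j-\langle f\rangle\cdot\partial_\varphi(v,w).
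\]
Then $X_{j+1}$ is reversible. Since $\langle g\rangle=0$, direct substitution gives
\begin{equation}\label{conj}
X_j\circ F_j=DF_j\,X_{j+1}\qquad\text{on }\T^n\times O_j .
\end{equation}

We have $|(v,w)|_{j+1,l}\le C_lN^{a-b}\ep_j$. So in the rescaled variables $F_j$ is $O(N^a\ep_j)$-close to the identity. Taylor's formula gives
\[
|P_{j+1}|_{j+1}\le C\Lambda^{-K}\ep_j+CN^a\ep_j^2 .
\]
Take $\Lambda\ge2C$ and then $\ep$ small. The right side is at most $\ep_{j+1}$ for all $j$, which closes the induction.

\emph{The limit.} By the choice of $K$, $\Omega_j$ converges in $C^{s+1}$ to some $\Omega_\infty$ close to $\Omega_0$, and $\sum\|F_j-\mathrm{id}\|_{C^{r+1}}=O(\ep)$. Hence $F_0\circ\dots\circ F_m$ converges in $C^r$ to a map $F_\infty$ which is $O(\ep)$-close to the identity.

Choose $y_*$ satisfying \eqref{dioph} for $\Omega_\infty$. Since $|\Omega_j-\Omega_\infty|\le C\ep_j$, the set $O_j$ contains the ball of radius $c_1N_{j+1}^{-b}$ about $y_*$, for a fixed $c_1>0$. For small $\ep$, each composition $F_{j+1}\circ\dots\circ F_m$ moves points by less than this radius. So the identities \eqref{conj} can be chained along $\T^n\times\{y_*\}$. Letting $m\to\infty$ proves the lemma, with $W=F_\infty(\cdot,y_*)$ and $\Omega=\Omega_\infty(y_*)$.
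\end{proof}

\end{document}
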